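\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\field}{{\mathsf k}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fol}[1]{\mathsf{Fol}_{#1}(\mathbb P^n_{\field})}
\newcommand{\Log}[1]{\mathsf{Log}_{(#1)}(\mathbb P^n_{\field})}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title[Stability of logarithmic foliations]{An elementary proof of the stability of logarithmic foliations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

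\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, that logarithmic $1$-forms fill out irreducible components of the space of codimension one foliations on $\mathbb P^n$, $n\ge 3$, apart from three explicit families of exceptions. The proof consists of one division lemma and one induction, and it shows that these components are generically reduced. It establishes the main theorem of a paper of Mendson and Pereira in every case in which that theorem is true. We show that the remaining cases, all of which have two polar hypersurfaces, are counterexamples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Homogeneous polynomials $f_1,\ldots,f_r$ of degrees $d_1,\ldots,d_r$ and constants $\lambda_1,\ldots,\lambda_r$ with $\sum d_i\lambda_i=0$ determine a closed $1$-form $\sum\lambda_i\,df_i/f_i$, hence a foliation, on $\PP^n_{\field}$. Put $e=\sum d_i$, and let $\Log{d_1,\ldots,d_r}$ be the closure of this family in the space $\Fol{e-2}$ of codimension one foliations of degree $e-2$.

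For $\field=\mathbb C$ and $n\ge3$, Calvo-Andrade \cite{CA} proved by transcendental methods that this set is an irreducible component, extending work of G\'omez-Mont and Lins Neto \cite{GMLN} on the case $r=2$. Algebraic proofs, which also give generic reducedness, were found by Cukierman, Pereira and Vainsencher \cite{CPV} for $r=2$, and by Cukierman, Gargiulo Acea and Massri \cite{CGM} for all $r$. Recently, Le\'on and Sc\'ardua \cite{LS} studied deformations of complex logarithmic forms through relative cohomology, under Diophantine conditions on the residues.

In characteristic $p>0$ the question was taken up by Mendson and Pereira. Their main theorem \cite[Theorem 1]{MP} asserts that $\Log{d_1,\ldots,d_r}$ is an irreducible component, for $n\ge3$, under any one of the following hypotheses:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $r=2$ and $p\nmid d_1d_2(d_1+d_2)$;
\item\label{H2} $r=2$, $p\mid d_1$ and $p\mid d_2$;
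\item\label{H3} $r>2$ and the number of indices $i$ with $p\mid d_i$ is neither $r-1$ nor $r-2$.
\end{enumerate}

\subsection{Purpose and discussion of the main result}
We treat all three cases, and characteristic zero, by a single elementary argument. The argument breaks down exactly when the conclusion is false, so it yields a complete answer.

\begin{THM}\label{THM:main}
Let $\field$ be an algebraically closed field of characteristic $p\ge0$. Let $n\ge3$, $r\ge2$ and $1\le d_1\le\cdots\le d_r$ be integers, and put
\[
e=d_1+\cdots+d_r,\qquad N=\{\,i \mid d_i\neq0 \text{ in }\field\,\}.
\]
Then $\Log{d_1,\ldots,d_r}$ is an irreducible component of $\Fol{e-2}$ if, and only if, none of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ea} $N$ has exactly one element;
\item\label{Eb} $N$ has exactly two elements $i,j$, and $p$ divides $d_i+d_j$;
\item\label{Ec} $r=2$, $N=\{1,2\}$, and $d_2-md_1$ is a positive multiple of $p$ for some integer $m\ge1$.
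\end{enumerate}
When it is a component, the scheme $\Fol{e-2}$ is smooth at its general point.
\end{THM}

Each of \ref{H2} and \ref{H3} rules out all three exceptions. Hypothesis \ref{H1} rules out \ref{Ea} and \ref{Eb}, but not \ref{Ec}. Therefore \emph{the statement in \cite{MP} is false when \textup{\ref{H1}} and \textup{\ref{Ec}} hold together, and Theorem \ref{THM:main} proves it in all other cases}. The smallest counterexample is $p=3$, $(d_1,d_2)=(1,4)$; see Example \ref{Ex:counter} and Remark \ref{R:gap}. Theorem \ref{THM:main} also adds generic reducedness under \ref{H2} and \ref{H3}, and it settles the case $r>2$, $|N|=2$, which \ref{H3} leaves out.

The idea is to restrict the linearized integrability equation to one hypersurface $\{f_1=0\}$. There it becomes a first order linear equation for a $1$-form, which we solve by successive divisions by a second polynomial $f_2$. The solution tells us how $f_1$ moves. After the motions of all the $f_i$ are subtracted, only the residues can vary. The external inputs are Bertini's theorem and the cohomology of line bundles on $\PP^n$. The whole stability proof is in Sections \ref{S:division} and \ref{S:stability}; Section \ref{S:exceptions} serves only to show that the exceptions are genuine.

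\subsection{Relation to earlier proofs}
Under \ref{H2} and \ref{H3}, the proof in \cite{MP} rests on the theory of the $p$-curvature, its degeneracy divisor in families, and the Cartier transform, developed in \cite{MP0}. It also needs Saito's residues and the openness of normal crossings in codimension two. Under \ref{H1} it uses a separate argument based on the de Rham--Saito lemma for $2$-forms. None of these appears here.

The closest earlier work is \cite{CGM}, over $\mathbb C$. From it and from \cite{CPV} we take the plan of proving that the natural parametrization has surjective differential. From \cite{CGM} we also take the idea of reading the variation of the $f_i$ along the intersections $\{f_i=f_j=0\}$. That proof analyses a tangent vector on the union of the triple intersections, then on the union of the double intersections, uses a resolution of the ideal of the latter, and finally separates balanced from unbalanced degrees. We work with one smooth intersection at a time, so no resolution, gluing or balancing condition is needed.

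An iteration that lowers the degree already occurs in \cite[Proposition 2.1]{CPV}. Our induction is a polynomial version of the familiar order-by-order solution of equations given by a logarithmic connection with non-integral residue \cite{De}, \cite[\S2]{EV}; the connection here is Bott's, on the normal bundle of $\{f_1=0\}$. Corollary \ref{C:log} is well known, compare \cite[Corollary 5.2]{MP} and \cite[Theorem F]{LS}, and we include its short proof.

\section{Basic definitions}

Throughout, $\field$, $p$, $n$, $d_1,\ldots,d_r$, $e$ and $N$ are as in Theorem \ref{THM:main}.

\subsection{The space of foliations}
Let $A=\bigoplus A_m=\field[x_0,\ldots,x_n]$. Polynomial differential forms are graded by $\deg x_i=\deg dx_i=1$. In particular, a homogeneous polynomial $1$-form of degree $\le0$ is zero. Let $R=\sum x_i\,\partial/\partial x_i$, so that $i_R\,df=mf$ for $f\in A_m$.

Let $W=H^0(\PP^n_{\field},\Omega^1(e))$ be the space of homogeneous polynomial $1$-forms $\omega$ of degree $e$ with $i_R\omega=0$. Let $\mathcal I\subset W$ be the closed subscheme given by $\omega\wedge d\omega=0$, and let $U\subset\PP(W)$ be the open set of forms without zeros in codimension one. By definition, $\Fol{e-2}=\PP(\mathcal I)\cap U$. The Zariski tangent space of $\mathcal I$ at $\omega$ is
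\begin{equation}\label{E:tangent}
T_\omega=\{\alpha\in W\mid \omega\wedge d\alpha+d\omega\wedge\alpha=0\}.
\end{equation}

\subsection{Logarithmic \texorpdfstring{$1$}{1}-forms}
Let $\Lambda=\{\lambda\in\field^r\mid\sum d_i\lambda_i=0\}$. Given $f_i\in A_{d_i}$, write $F=f_1\cdots f_r$. Let $\hat F_i$ be this product with $f_i$ omitted, and $\hat F_{ij}$ the product with both $f_i$ and $f_j$ omitted. The map
\[
\Phi\colon\Lambda\times A_{d_1}\times\cdots\times A_{d_r}\longrightarrow W,\qquad
(\lambda,f)\longmapsto\sum_i\lambda_i\hat F_i\,df_i
\]
is linear in each of its $r+1$ arguments. It takes values in $\mathcal I$, because $\Phi(\lambda,f)/F$ is closed. For $\omega=\Phi(\lambda,f)$ we have
\begin{equation}\label{E:domega}
\omega=\sum_i\lambda_i\hat F_i\,df_i,\qquad
d\omega=\sum_{i<j}(\lambda_j-\lambda_i)\hat F_{ij}\,df_i\wedge df_j .
\end{equation}
The closure $L\subset W$ of the image of $\Phi$ is an irreducible cone, and by definition
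\[
\Log{d_1,\ldots,d_r}=\PP(L)\cap U .
\]

\section{Forms vanishing on transverse hypersurfaces}\label{S:division}

\subsection{Transverse hypersurfaces}
A general hypersurface of given degree is transverse to a given smooth projective variety, in any characteristic (Bertini's theorem \cite[II.8.18]{Ha} for a Veronese embedding). We can therefore fix $f_i\in A_{d_i}$ defining smooth hypersurfaces of $\PP^n_{\field}$ whose sum has simple normal crossings. Put
\[
X=\mathbb A^{n+1}_{\field}\setminus\{0\},\qquad H_i=\{f_i=0\}\subset X .
\]
At each point of $X$, the differentials of those $f_i$ which vanish there are linearly independent.

For a smooth subvariety $Z\subset X$, we say that an identity of differential forms holds \emph{on $Z$} if it holds after pull-back to $Z$. For example, $df_i=0$ on $H_i$.

\begin{lemma}\label{L:functions}
The rings of regular functions of $H_i$ and of $H_i\cap H_j$, for $i\ne j$, are $A/(f_i)$ and $A/(f_i,f_j)$.
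\end{lemma}
\begin{proof}
The group $H^q(X,\mathcal O_X)=\bigoplus_mH^q(\PP^n_{\field},\mathcal O(m))$ equals $A$ for $q=0$, and it vanishes for $q=1,2$ because $n\ge3$ \cite[III.5.1]{Ha}. The exact sequence of multiplication by $f_i$ on $\mathcal O_X$ gives $H^0(\mathcal O_{H_i})=A/(f_i)$ and $H^1(\mathcal O_{H_i})=0$. The exact sequence of multiplication by $f_j$ on $\mathcal O_{H_i}$ then gives the second claim.
\end{proof}

\subsection{Division}
In the next lemma, $c$ is a polynomial and $\gamma$ is a polynomial $1$-form. Both are homogeneous, and each summand has the degree of $\beta$.

\begin{lemma}\label{L:division}
Let $\beta$ be a homogeneous polynomial $1$-form and fix an index $j$.
\begin{enumerate}
\item\label{I:div1} Let $i\ne j$. If $\beta=0$ on $H_i\cap H_l$ for every $l\neq i$, then $\beta=c\,\hat F_{ij}\,df_j+f_j\gamma$ on $H_i$, for some $c$ and $\gamma$.
\item\label{I:div2} If $\beta=0$ on $H_l$ for every $l$, then $\beta=c\,\hat F_j\,df_j+f_j\gamma$ for some $c$ and $\gamma$.
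\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{I:div1}) Let $Z=H_i\cap H_j$. The conormal bundle of $Z$ has basis $df_i,df_j$. Hence there are regular functions $u,v$ on $Z$ such that, as covectors of $X$,
\[
\beta=u\,df_j+v\,df_i\quad\text{at every point of }Z .
\]
At a point of $Z\cap H_l$ with $l\neq i,j$, the covector $\beta$ is also a combination of $df_i$ and $df_l$. Since $df_i,df_j,df_l$ are independent there, $u$ vanishes at that point. The divisor of $\hat F_{ij}$ on the smooth variety $Z$ is reduced, so $c=u/\hat F_{ij}$ is regular on $Z$.

By Lemma \ref{L:functions}, $c$ and $v$ extend to polynomials, and the coefficients of the form $\beta-c\hat F_{ij}\,df_j-v\,df_i$ then belong to $(f_i,f_j)$. Thus
\[
\beta=c\,\hat F_{ij}\,df_j+f_j\gamma+(v\,df_i+f_i\gamma')
\]
with polynomial $1$-forms $\gamma,\gamma'$. Keep the homogeneous part of degree $\deg\beta$ and pull back to $H_i$.

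(\ref{I:div2}) Repeat the argument with $Z=H_j$ and with $\hat F_j$ in place of $\hat F_{ij}$, omitting $f_i$ and $df_i$ throughout.
\end{proof}

\begin{cor}\label{C:log}
Let $\beta$ be a homogeneous polynomial $1$-form of degree at most $e$ such that $\beta=0$ on every $H_l$. Then $\beta=\sum\mu_j\hat F_j\,df_j$ with $\mu_j\in\field$. If $\deg\beta<e$, then $\beta=0$.
\end{cor}
\begin{proof}
For each $j$, the polynomial $c$ in Lemma \ref{L:division}(\ref{I:div2}) has degree $\deg\beta-e$. So it is a constant $\mu_j$, which is zero if $\deg\beta<e$. The coefficients of $\beta-\sum\mu_j\hat F_j\,df_j$ are divisible by every $f_j$, hence by $F$. They have degree less than $e$, so they vanish.
\end{proof}

\section{Logarithmic components I: stability}\label{S:stability}

\subsection{The choice of residues}

\begin{lemma}\label{L:residues}
If none of \ref{Ea}, \ref{Eb}, \ref{Ec} holds, there is $\lambda\in\Lambda$ with the following properties.
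\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} The $\lambda_i$ are nonzero and pairwise distinct.
\item\label{R2} For every $i$ there is $j\ne i$ such that an equality $\lambda_j+m\lambda_i=0$, with $m$ an integer and $0\le m<e$, can hold only if $j\in N$ and $e\le(m+1)d_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero linear form vanishing on $\Lambda$ is proportional to $\sum d_i\lambda_i$, so the indices of the variables occurring in it form the set $N$. Hence $\lambda_i$ vanishes on $\Lambda$ only in case \ref{Ea}, and $\lambda_i-\lambda_j$ only in case \ref{Eb}. A general $\lambda\in\Lambda$ therefore satisfies \ref{R1}.

Suppose that $r>2$ or $N=\emptyset$. For each $i$ choose $j\ne i$ with $\{i,j\}\neq N$. Since also $\{j\}\neq N$, none of the forms $\lambda_j+m\lambda_i$, $0\le m<e$, vanishes identically on $\Lambda$. For general $\lambda$ the equality in \ref{R2} then never occurs.

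Otherwise $r=2$ and $N=\{1,2\}$. Then $\Lambda$ is spanned by $\lambda=(-d_2,d_1)$, and $\lambda_j+m\lambda_i=\pm(d_i-md_j)$ for $\{i,j\}=\{1,2\}$. If this is zero in $\field$, then $m\ge1$, and the integer $d_i-md_j$ is not positive: for $i=1$ because $d_1\le d_2$, and for $i=2$ because \ref{Ec} fails. Thus $e=d_i+d_j\le(m+1)d_j$.
\end{proof}

\subsection{Moving one invariant hypersurface}
Fix $\lambda$ as in Lemma \ref{L:residues} and $f$ as in Section \ref{S:division}, and let $\omega=\Phi(\lambda,f)$. For $g\in A_{d_i}$, replacing $f_i$ by $g$ in $\Phi(\lambda,f)$ gives the form
\[
\delta_i(g)=\hat F_i\Big(\lambda_i\,dg+g\sum_{l\neq i}\lambda_l\frac{df_l}{f_l}\Big).
\]
By multilinearity, the image of the differential of $\Phi$ at $(\lambda,f)$ is spanned by the forms $\delta_i(g)$ and the forms $\Phi(\mu,f)$ with $\mu\in\Lambda$. In particular all of these belong to $T_\omega$. For $l\ne i$, every term of $\delta_i(g)$ contains $f_l$ or $df_l$, so
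\begin{equation}\label{E:others}
\delta_i(g)=0\quad\text{on }H_l\qquad(l\neq i).
\end{equation}

\begin{prop}\label{P:key}
For every $\alpha\in T_\omega$ and every $i$, there is $g\in A_{d_i}$ such that $\alpha=\delta_i(g)$ on $H_i$.
\end{prop}
\begin{proof}
The order of the degrees plays no role here, so we renumber to have $i=1$, and $j=2$ in \ref{R2}. At a point of $H_1$ lying on no other $H_l$, formula \eqref{E:domega} reads
\[
\omega=\lambda_1\hat F_1\,df_1,\qquad
d\omega=\hat F_1\,df_1\wedge\sum_{l\ge2}(\lambda_l-\lambda_1)\frac{df_l}{f_l}.
\]
Substitute this in \eqref{E:tangent}. A form whose product with $df_1$ is zero at such a point is a multiple of $df_1$ there. Hence every $\alpha\in T_\omega$ satisfies
\begin{equation}\label{E:restricted}
\lambda_1\,d\alpha+\sum_{l\ge2}(\lambda_l-\lambda_1)\frac{df_l}{f_l}\wedge\alpha=0\quad\text{on }H_1 .
\end{equation}

We are free to subtract forms $\delta_1(g)$ from $\alpha$, and we want to reach $\alpha=0$ on $H_1$. For $m\ge0$, consider the following condition.
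\begin{quote}
$(P_m)$\quad We have $\lambda_2+(m-1)\lambda_1\neq0$, and $\alpha=f_2^m\beta$ on $H_1$ for some homogeneous polynomial $1$-form $\beta$ of degree $e-md_2$.
\end{quote}
Condition $(P_0)$ holds by \ref{R1}, and $(P_e)$ forces $\beta=0$. So it suffices to assume $(P_m)$ with $m<e$, and to show that either $\alpha=0$ on $H_1$, or $(P_{m+1})$ holds after one more subtraction.

Substituting $\alpha=f_2^m\beta$ in \eqref{E:restricted} gives
\[
\lambda_1\,d\beta+\sum_{l\ge2}\nu_l\frac{df_l}{f_l}\wedge\beta=0\quad\text{on }H_1,
\]
where $\nu_2=\lambda_2+(m-1)\lambda_1$ and $\nu_l=\lambda_l-\lambda_1$ for $l\ge3$. All the $\nu_l$ are nonzero. Multiply by $f_l$ and evaluate at a point of $H_1\cap H_l$ lying on no third hypersurface. We find that $df_l\wedge\beta$ vanishes on the tangent space of $H_1$, so $\beta$ is proportional to $df_l$ on that space. Such points are dense in $H_1\cap H_l$. Therefore $\beta=0$ on $H_1\cap H_l$ for every $l\ge2$, and Lemma \ref{L:division}(\ref{I:div1}) gives
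\begin{equation}\label{E:alpha}
\alpha=f_2^m\big(c\,\hat F_{12}\,df_2+f_2\gamma\big)\quad\text{on }H_1,
\end{equation}
with $\deg c=d_1-md_2$ and $\deg\gamma=e-(m+1)d_2$. Put $\kappa=\lambda_2+m\lambda_1$. The polynomial $cf_2^m$ lies in $A_{d_1}$, and
\[
\delta_1(cf_2^m)=f_2^m\big(\kappa\,c\,\hat F_{12}\,df_2+f_2\gamma'\big),\qquad
\gamma'=\hat F_{12}\Big(\lambda_1\,dc+c\sum_{l\ge3}\lambda_l\frac{df_l}{f_l}\Big).
\]
Note that $\gamma'$ is a polynomial form of the same degree as $\gamma$.

If $\kappa\neq0$, then $\alpha-\delta_1(cf_2^m/\kappa)=f_2^{m+1}(\gamma-\gamma'/\kappa)$ on $H_1$. This is $(P_{m+1})$.

If $\kappa=0$, then \ref{R2} says that $d_2\ne0$ in $\field$ and that $\deg\gamma\le0$, so $\gamma=0$. The vector field $R$ is tangent to $H_1$, and contracting \eqref{E:alpha} with it gives $0=d_2\,c\,\hat F_{12}f_2^{m+1}$ on $H_1$. Hence $c=0$ on $H_1$, and so $\alpha=0$ on $H_1$.
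\end{proof}

\subsection{Proof of stability}
We can now prove the positive half of Theorem \ref{THM:main}.

\begin{thm}\label{T:stability}
If none of \ref{Ea}, \ref{Eb}, \ref{Ec} holds, then $\Log{d_1,\ldots,d_r}$ is an irreducible component of $\Fol{e-2}$, and $\Fol{e-2}$ is smooth at its general point.
\end{thm}
\begin{proof}
We first check that $[\omega]\in U$. Otherwise $\omega=h\beta$, with $h$ a homogeneous polynomial of positive degree. Since $\lambda_i\ne0$, the covector $\omega$ is nonzero at the points of $H_i$ lying on no other $H_l$, and so is $h$. As $\omega=0$ on $H_i$, we get $\beta=0$ on $H_i$ for all $i$. Corollary \ref{C:log} gives $\beta=0$, a contradiction.

Let $\alpha\in T_\omega$, and choose $g_1,\ldots,g_r$ by Proposition \ref{P:key}. By \eqref{E:others}, the form $\alpha-\sum\delta_i(g_i)$ is zero on every $H_l$. By Corollary \ref{C:log},
\[
\alpha=\sum_i\delta_i(g_i)+\sum_j\mu_j\hat F_j\,df_j,\qquad\mu_j\in\field .
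\]
Contraction with $R$ shows that $\mu\in\Lambda$. So the differential of $\Phi$ at $(\lambda,f)$ maps onto $T_\omega$.

The rank of this differential is at most the rank at a general point of the source. The latter is at most $\dim L$, since a general point maps to a smooth point of $L$. Therefore
\[
\dim T_\omega=\rank d\Phi_{(\lambda,f)}\le\dim L\le\dim_\omega\mathcal I\le\dim T_\omega .
\]
Equality holds throughout, so $\mathcal I$ is smooth at $\omega$ and $L$ is its irreducible component through $\omega$. It remains to projectivize and intersect with $U$.
\end{proof}

No exception occurs in characteristic zero. We thus recover Calvo-Andrade's theorem for projective spaces and its refinement in \cite{CGM}, without reduction modulo $p$.

\begin{cor}
If $p=0$, then $\Log{d_1,\ldots,d_r}$ is a generically reduced irreducible component of $\Fol{e-2}$ for all $d_1,\ldots,d_r$. \qed
\end{cor}

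\section{Logarithmic components II: the exceptions}\label{S:exceptions}

In this section $p>0$. In cases \ref{Eb} and \ref{Ec} we construct an irreducible closed cone $L'\subset W$ of integrable forms which contains $L$. We then show that $L'\ne L$ by giving a closed condition that holds on $L$ and fails at some point of $L'$.

\subsection{Two equal residues}

\begin{prop}\label{P:b}
In case \ref{Eb}, $L$ is strictly contained in an irreducible closed cone of integrable forms.
\end{prop}
\begin{proof}
Renumber so that $N=\{1,2\}$. Then $\lambda_1=\lambda_2$ for all $\lambda\in\Lambda$. Grouping $f_1f_2$ into one factor shows that $L$ is contained in the cone $L'$ attached in the same way to the $r-1\ge1$ degrees $d_1+d_2,d_3,\ldots,d_r$. These are all multiples of $p$, so the residues for $L'$ are arbitrary.

For $\omega\in W$, let $K(\omega)\subset\PP^n_{\field}$ be the set of common zeros of the coefficients of $\omega$ and $d\omega$. The condition $\dim K(\omega)\ge n-2$ is closed, by semicontinuity of the dimension of the fibers of a projective morphism. It holds on $L$, because $\lambda_1=\lambda_2$ and \eqref{E:domega} give $K(\Phi(\lambda,f))\supset\{f_1=f_2=0\}$.

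Now take a logarithmic form $\omega'\in L'$ with nonzero distinct residues and with a simple normal crossing divisor $D=\{F'=0\}\subset\PP^n_{\field}$. By \eqref{E:domega}, $\omega'$ is nonzero at points lying on exactly one component of $D$, and $d\omega'$ is nonzero at points lying on exactly two. Hence $K(\omega')\cap D$ has dimension at most $n-3$. The section $\omega'/F'$ of the vector bundle $\Omega^1_{\PP^n}(\log D)$ has no zero on $D$, since its residues are nonzero. Its zero set is closed and misses a hypersurface, so it is finite. This set contains $K(\omega')\setminus D$. Thus $\dim K(\omega')\le n-3$, and $\omega'\notin L$.
\end{proof}

\subsection{Closed forms which are not exact}

\begin{prop}\label{P:c}
In case \ref{Ec}, $L$ is strictly contained in an irreducible closed cone of integrable forms.
\end{prop}
\begin{proof}
Let $s=d_2-md_1$ be a positive multiple of $p$, with $m\ge1$. For arbitrary $f_1\in A_{d_1}$, $f_2\in A_{d_2}$ and $t\in\field$, put
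\[
\Psi(f_1,f_2,t)=d_1f_1\,df_2-d_2f_2\,df_1+t\,f_1^m x_1^{s-1}\,(d_1f_1\,dx_1-x_1\,df_1).
\]
This form has degree $e$ and is annihilated by $i_R$. As $d_2=md_1$ in $\field$, for $f_1\ne0$ we have
\[
\frac{\Psi(f_1,f_2,t)}{f_1^{m+1}}=d_1\,d\Big(\frac{f_2}{f_1^m}\Big)+t\,x_1^s\Big(d_1\frac{dx_1}{x_1}-\frac{df_1}{f_1}\Big).
\]
The right-hand side is closed because $p\mid s$, so $\Psi(f_1,f_2,t)$ is integrable. The map $\Psi$ is linear in $(f_2,t)$, so the closure $L'$ of its image is an irreducible cone. Setting $t=0$ shows that $L\subset L'$.

Given $\omega\in W$, write it as $\sum_{l\ge1}a_l\,dx_l$ in the chart $x_0=1$, and put $v=a_2\partial_1-a_1\partial_2$, where $\partial_l=\partial/\partial x_l$. Then $\omega(v)=0$, and $v^p$ is a derivation. The condition
\begin{equation}\label{E:pclosed}
\omega(v^p)=0
\end{equation}
is polynomial in the coefficients of $\omega$, hence closed. A nonzero form in the image of $\Phi$ is a constant multiple of $f_1f_2\,du/u$, where $u=f_2^{d_1}/f_1^{d_2}$. For such a form $v(u)=0$, hence $v^p(u)=0$. So \eqref{E:pclosed} holds on $L$.

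On the other hand, consider $\omega'=d_1^{-1}\Psi(x_0^{d_1},x_0^{d_2-1}x_2,1)\in L'$. In the chart $x_0=1$ it equals $x_1^{s-1}dx_1+dx_2$, so $v=\partial_1-x_1^{s-1}\partial_2$. We have $v^p(x_1)=0$, and therefore
\[
\omega'(v^p)=v^p(x_2)=-(s-1)(s-2)\cdots(s-p+1)\,x_1^{s-p}\neq0 .
\]
Hence $\omega'\notin L$.
\end{proof}

\begin{ex}\label{Ex:counter}
For every $p\ge3$, the degrees $(d_1,d_2)=(1,p+1)$ satisfy both \ref{H1} and \ref{Ec}. In a suitable affine chart, a general member of $\Log{1,p+1}$ is given by $dQ$, with $Q$ a polynomial of degree $p+1$. The deformation above is then $dQ+t\,x_1^{p-1}dx_1$. For $t\ne0$ this form is closed but not exact.
\end{ex}

\begin{remark}\label{R:gap}
The step of \cite[Section 4.4]{MP} which fails in case \ref{Ec} is the claim that, for $d_1<d_2$, a certain $1$-form of degree $d_2$ can be written as $da+c\,df_1$. The iteration from \cite{CPV} invoked there needs closed polynomial $1$-forms to be exact in each of the degrees $d_2,\ d_2-d_1,\ d_2-2d_1,\ldots$, and \ref{H1} does not guarantee this.

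Together, \ref{H1} and \ref{Ec} force $e-2\ge p\ge3$. The applications in \cite{MP} to foliations of degree at most two, and to characteristic zero, are therefore not affected by this correction.
\end{remark}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{THM:main}]
If none of \ref{Ea}, \ref{Eb}, \ref{Ec} holds, apply Theorem \ref{T:stability}. In case \ref{Ea}, with $N=\{i\}$, we have $\lambda_i=0$ on $\Lambda$. Then $f_i$ divides $\Phi(\lambda,f)$, so $\Log{d_1,\ldots,d_r}$ is empty. In cases \ref{Eb} and \ref{Ec}, let $L'\supsetneq L$ be the cone given by Proposition \ref{P:b} or \ref{P:c}. If $\Log{d_1,\ldots,d_r}$ is not empty, it is contained in the irreducible subset $\PP(L')\cap U$ of $\Fol{e-2}$, which has larger dimension. So it is not an irreducible component.
\end{proof}

\end{document}
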